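\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hd}{\hat d}
\newcommand{\cH}{\mathcal H}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\Lk}{\operatorname{Lk}^{\uparrow}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}

\title{Linear $n$-Connectivity of Boundaries of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coning off the wide parabolic subgroups of a finitely generated Coxeter group $W$ produces a hyperbolic graph $\hS$. For every $n$, we determine from the nerve of $W$ when the Gromov boundary of $\hS$ is $n$-connected. It is then linearly $n$-connected, and the same condition characterizes $n$-connectedness of the Morse boundary. The case $n=0$ extends a theorem of Mu from right-angled Coxeter groups to all Coxeter groups, and proves a conjecture of Cordes and Levcovitz.

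We also show that either $\hS$ is a quasi-tree or $W$ contains a stable hyperbolic plane, and that splitting over a subgroup of a finite or wide parabolic subgroup is a quasi-isometry invariant of infinite non-wide Coxeter groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main theorem}
Let $(W,S)$ be a Coxeter system with $S$ finite. A subset $T\subset S$ is \emph{spherical} if the special subgroup $W_T$ is finite. The \emph{nerve} $L$ is the simplicial complex of nonempty spherical subsets, and its $1$-skeleton is the \emph{defining graph} $\Gamma$. We write $L_\Lambda$ for the full subcomplex on $\Lambda\subset S$. We are interested in how much of the topology at infinity of $W$ can be read from $L$.

A subset $T$ is \emph{wide} if $W_T$ has two infinite irreducible factors, or an irreducible affine factor of rank at least $3$. We call $T$ \emph{small} if it is spherical or contained in a wide subset. Let $\hS$ be the graph with vertex set $W$ in which $x\ne y$ are adjacent when $x^{-1}y\in W_T$ for some small $T$. Up to quasi-isometry, this is the hyperbolic model of Cashen--Chu--Tao \cite{CCT}. For right-angled $W$ it is the maximized hyperbolic space of Abbott--Behrstock--Durham \cite{ABD}. The Morse boundary $\partial_MW$, with its direct limit topology, injects continuously into $\partial\hS$.

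For right-angled $W$, Mu \cite[Theorem 1.1]{Mu} characterized in terms of $\Gamma$ when $\partial\hS$ is nonempty and connected, and proved that it is then linearly connected. We remove the right-angled hypothesis and treat connectivity in all degrees. As usual, $(-1)$-connected means nonempty, and $n$-connected spaces are nonempty.

\begin{defn}
A subset $\Lambda\subset S$ is \emph{$n$-avoidant} if $L_{\Lambda\setminus T}$ is $n$-connected for every small $T\subset S$, including $T=\emptyset$.

A nonempty metric space $Z$ is \emph{linearly $n$-connected} if there is $\lambda\geq1$ such that every continuous $f\colon\bS^k\to Z$, $0\le k\le n$, extends continuously to the ball $\bD^{k+1}$ with image of diameter at most $\lambda\diam f(\bS^k)$.
\end{defn}

\begin{thm}\label{main}
For every Coxeter system $(W,S)$ of finite rank and every $n\geq0$, the following are equivalent.
\begin{enumerate}
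\item $S$ is $n$-avoidant.
\item $\partial\hS$ is $n$-connected.
\item $\partial\hS$ is linearly $n$-connected with respect to a visual metric.
\item $\partial_MW$ is $n$-connected.
\end{enumerate}
When they hold, $\partial_MW$ is the direct limit of an increasing sequence of compact, doubling, linearly $n$-connected subsets of $\partial\hS$.
\end{thm}

In degree zero, connectedness can replace path connectedness. Following \cite{CL}, $W$ is \emph{wide-avoidant} if for all wide $\Delta$ and all $s,t\in S$, some path in $\Gamma$ from $s$ to $t$ misses $\Delta\setminus\{s,t\}$.

\begin{thm}\label{zero}
The following are equivalent.
\begin{enumerate}
\item $S$ is $0$-avoidant; that is, $S$ is not small and no small set separates $\Gamma$.
\item $W$ is one-ended, wide-avoidant and not wide.
\item $\partial\hS$ is nonempty and connected.
\item $\partial_MW$ is nonempty and connected.
\end{enumerate}
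In this case $\partial\hS$ is linearly connected, $\partial_MW$ is path connected and locally path connected, and any two distinct points of $\partial_MW$ lie on a quasiarc in $\partial\hS$.
\end{thm}

The equivalence of (2) and (4) is the conjecture stated in the introduction of \cite{CL}. Wide groups must be excluded from that statement: $\widetilde A_2$ is one-ended and wide-avoidant, and its Morse boundary is empty.

We record two applications. The first is an analogue of the Bonk--Kleiner theorem on hyperbolic groups \cite{BK}.

\begin{thm}\label{dichotomy}
\leavevmode
\begin{enumerate}
\item If some $\Lambda\subset S$ is $0$-avoidant, then there is a map $\mathbb H^2\to W$ which is a quasi-isometric embedding into both $W$ and $\hS$. Its image is stable, and $\partial_MW$ contains a circle.
\item Otherwise $\hS$ is quasi-isometric to a (possibly bounded) tree, and $\partial\hS$ and $\partial_MW$ are totally disconnected.
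\end{enumerate}
\end{thm}

Mu asks whether a connected boundary forces a quasiarc and a quasi-isometrically embedded hyperbolic plane \cite[\S1.4]{Mu}. Theorems~\ref{zero} and~\ref{dichotomy} answer both questions affirmatively for Coxeter groups.

\begin{cor}\label{split}
A Coxeter group which is neither finite nor wide splits over a subgroup of a finite or wide parabolic subgroup if and only if $\partial\hS$ is disconnected. Among such groups, the existence of such a splitting is a quasi-isometry invariant.
\end{cor}

The corresponding statement for hierarchically hyperbolic groups, conjectured in \cite[\S1.4]{Mu}, fails already for a finite extension of a right-angled Coxeter group; see Example~\ref{FA}.

\subsection{Related work}

\emph{Connected boundaries.}
Cordes--Levcovitz \cite{CL} proved the necessity of (2) for (4) in Theorem~\ref{zero}, and the converse for right-angled groups. In general they proved connectedness for one-ended groups which are affine-free and satisfy a stronger condition called \emph{wide-spherical-avoidant}. The affine-free hypothesis is removed in \cite[Corollary 4.10]{CKR}, and Mu \cite[\S4]{Mu} deduced that $\partial\hS$ is connected for one-ended wide-spherical-avoidant groups. Cordes--Karrer--Ruane \cite{CKR} also give a criterion for $\partial_MW$ to be totally disconnected, which is sufficient in general and which they show to be necessary for groups without a \emph{spherical nexus}. The connectivity proofs in these papers rest on the filters of Mihalik--Ruane--Tschantz \cite{MRT}.

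\begin{exa}
Let $S=\{a,b,c,d,k,x,y\}$. Put $m_{ac}=m_{bd}=m_{xy}=\infty$, let $a$ and $c$ commute with $b$ and $d$, and let all other labels be $5$. The only wide set is $\{a,b,c,d\}$, and spherical sets have at most two elements. Any three or more vertices span a connected subgraph, so $S$ is $0$-avoidant. But $(\{a,c\},\{b,d\},\{k\})$ is a special join in the sense of \cite{CL} which separates $x$ from $y$. So $W$ is not wide-spherical-avoidant.
\end{exa}

\emph{Higher connectivity.}
Davis--Meier \cite{DM} characterized $n$-connectedness of $W$ at infinity by the complexes $L_{S\setminus T}$ with $T$ spherical. Our condition is theirs with small sets in place of spherical ones. The method of pushing spheres outwards to obtain maps into a hyperbolic boundary goes back to Bestvina--Mess \cite{BM}.

\emph{Walls.}
Section~\ref{sec:chains} is close to work of Caprace \cite{Cap} and Caprace--Marquis \cite{CM}, and to the bounded geodesic image property in \cite{CCT}. We prove the exact forms that we need.

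\subsection{Outline of the proof}
We do not use filters. Instead we remove from $W$ the half-spaces that lie behind long chains of walls in small parabolic subgroups. What remains is a convex set $G$ which is quasi-isometrically embedded in $\hS$. The main point is that the removed half-spaces which touch the ascending cells at a vertex are all governed by a single wide parabolic subgroup (Proposition~\ref{one}). It follows that the ascending links of $G$ are $n$-connected. We can then push the $(n+1)$-skeleton of $G$ outwards indefinitely, which gives a map to the boundary and shows that $\partial G$ is linearly $n$-connected. Finally, the compact sets $\partial G$ serve as carriers for a similar map defined on the $(n+1)$-skeleton of the whole Davis complex.

\subsection{Open questions}
\begin{qn}
Can the topological dimension of $\partial\hS$ be read from $L$?
\end{qn}
\begin{qn}
In case (1) of Theorem~\ref{dichotomy}, does $W$ contain a stable surface subgroup?
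\end{qn}

\subsection{Organization}
Section~\ref{sec:background} collects known facts. Sections~\ref{sec:chains} and~\ref{sec:relation} relate walls to the geometry of $\hS$. Section~\ref{sec:links} computes ascending links, and Section~\ref{sec:linear} proves linear $n$-connectedness. Section~\ref{sec:obstruction} proves the converse and completes Theorems~\ref{main} and~\ref{zero}. Sections~\ref{sec:planes} and~\ref{sec:split} contain the applications.

\section{Background}\label{sec:background}

\subsection{Coxeter groups}
General references are \cite{AB,BB,Dav}. Let $\ell$ be word length and $d$ the word metric. Unless $\hS$ is mentioned, geodesics are taken in the Cayley graph, and $[x,y]$ is the set of vertices on geodesics from $x$ to $y$. A set $G\subset W$ is \emph{convex} if $[x,y]\subset G$ for all $x,y\in G$. We write $u\le v$ if $u\in[1,v]$; this is the weak order. The sets $W_{\ge w}$ are convex. The descent set $D(v)=\{s\in S: vs<v\}$ is spherical, as is its left-handed analogue. For spherical $\sigma$, the longest element of $W_\sigma$ is denoted $w_\sigma$.

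Each wall $H$ has a reflection $r_H$ and divides $W$ into two convex half-spaces. Let $H^+$ be the one not containing $1$. A geodesic crosses each wall at most once. Two walls \emph{cross} if each side of one meets each side of the other. A wall \emph{cuts} a set if both its sides meet the set. A \emph{residue} is a coset $gW_T$, and it is small if $T$ is. We use the following standard facts, in which $T^\perp$ is the set of generators outside $T$ commuting with all of $T$.

\begin{itemize}
\item[(C1)] A residue $R=gW_T$ is convex, and $H$ cuts $R$ if and only if $r_H$ lies in the stabilizer $gW_Tg^{-1}$. Each $x\in W$ has a unique nearest point in $R$, its \emph{gate}. The walls separating $x$ from its gate are those separating $x$ from $R$. Every subset $A\subset W$ lies in a smallest parabolic subgroup $\Pc(A)$, and nested parabolic subgroups of equal rank coincide.

\item[(C2)] Half-spaces correspond to roots. Let $B$ be the Tits form and $\alpha_s$ the simple roots. Distinct walls cross if and only if their roots satisfy $|B(\alpha,\beta)|<1$, if and only if their reflections generate a finite group. Only finitely many values of $B$ arise in this way. Roots of nested half-spaces satisfy $B(\alpha,\beta)\ge1$ \cite{BH}. The number of pairwise crossing walls is bounded \cite{NR}.

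\item[(C3)] Let $T$ be irreducible and nonspherical. If $x\alpha_t$ is simple for all $t\in T$, then $x\in W_{T^\perp}$. Hence $W_T$ is conjugate to no other special subgroup, and its normalizer is $W_T\times W_{T^\perp}$ \cite{Deo}, \cite[Lemma 2.1]{CM}.

\item[(C4)] Let $x$ be shortest in $W_\Delta x$. For $s\in S$, either $xs$ is shortest in $W_\Delta xs$, or $xs>x$ and $xsx^{-1}\in\Delta$. If $\sigma\cap D(x)=\emptyset$, then $W_\sigma\cap x^{-1}W_\Delta x=W_{\sigma\cap x^{-1}\Delta x}$ \cite[\S2.3]{AB}.
\end{itemize}

For $P=gW_Tg^{-1}$ with $T$ irreducible and nonspherical, put
\[
P^\perp=gW_{T^\perp}g^{-1},\qquad R_P=gW_{T\cup T^\perp}.
\]
By (C3) these depend only on $P$, and the stabilizer of $R_P$ is $P\times P^\perp$. We call $P$ small if $T$ is.

\begin{lem}\label{small}
\textup{(1)} If $T$ is irreducible, nonspherical and small, then $T\cup T^\perp$ is wide. \textup{(2)} If $W_E$ is conjugate into a small special subgroup, then $E$ is small.
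\end{lem}
\begin{proof}
(1) $T$ lies in a component of a wide set. Either that set has another nonspherical component, which lies in $T^\perp$, or the component is affine of rank at least $3$ and equals $T$.

(2) Suppose $E$ has a nonspherical component $T$. Then $W_T$ is conjugate to $W_{T'}$ for a small $T'$, and $T=T'$ by (C3). So $E\subset T\cup T^\perp$ is small by (1).
\end{proof}

\subsection{The Davis complex}
The cells of the Davis complex $\Sigma$ are convex polytopes whose vertex sets are the spherical residues. Each cell $c$ has a least vertex $m(c)$ and a greatest vertex. For $x\in\Sigma$, let $m(x)=m(c)$, where $c$ is the smallest cell containing $x$. For $A\subset W$, let $X(A)$ be the union of the cells with all vertices in $A$.

\begin{lem}\label{star}
If $a\in A$ and $[a,b]\subset A$ for all $b\in A$, then $X(A)$ is contractible.
\end{lem}
\begin{proof}
Assume $a=1$, and add the vertices in order of length. Adding $v\neq1$ attaches the polytope $vW_{D(v)}\subset[1,v]$ along the union of its faces not containing $v$. That union is contractible.
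\end{proof}

For convex $G$ and $v\in G$, the \emph{ascending link} $\Lk(v,G)\subset L$ consists of the simplices $\sigma$ with $\sigma\cap D(v)=\emptyset$ and $vW_\sigma\subset G$.

\begin{lem}\label{nerve}
$X(G_{>v})$ is homotopy equivalent to $\Lk(v,G)$.
\end{lem}
\begin{proof}
The complexes $X(G_{\ge vs})$, $s\notin D(v)$, cover $X(G_{>v})$. The intersection of those indexed by $\sigma$ is empty if $\sigma$ is not spherical, and is $X(G_{\ge vw_\sigma})$ otherwise. By convexity, the latter is nonempty exactly when $vW_\sigma=[v,vw_\sigma]\subset G$, and then it is contractible. Apply the nerve theorem.
\end{proof}

We shall also use the carrier lemma. Let $c\mapsto Z_c$ be an inclusion-preserving assignment of $n$-connected subspaces of a space $Z$ to the cells of a polyhedral complex. Then there is a map from the $(n+1)$-skeleton to $Z$ sending each $c$ into $Z_c$. It can be taken cellular if the $Z_c$ are subcomplexes. If the $Z_c$ are contractible, such a map exists on the whole complex and is unique up to homotopy.

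\subsection{The hyperbolic model and its boundary}
Let $\hd$ be the metric of $\hS$, and put $\|v\|=\hd(1,v)$. Small residues, and in particular cells, have $\hd$-diameter at most $1$. We use the following results of Cashen--Chu--Tao.

\begin{thm}[{\cite[Theorem 3.31, Corollary 4.20 and \S1]{CCT}}]\label{cct}
The graph $\hS$ is hyperbolic. A geodesic in $W$ is Morse if and only if its subpaths lying in wide residues have bounded length, and the bound and the Morse gauge control each other. A quasigeodesically connected subset of $W$ is stable if and only if it is quasi-isometrically embedded in $\hS$.
\end{thm}

The induced map $\partial_MW\to\partial\hS$ is a continuous injection \cite[\S4]{Mu}. Recall that $\partial_MW$ is the direct limit of compact strata, one for each Morse gauge, and is a quasi-isometry invariant \cite{Cor}.

We write $O(1)$ for constants depending only on $(W,S)$ and $n$. Gromov products $\gp xy$ are taken in $\hS$ and based at $1$. On $W\cup\partial\hS$ they satisfy $\gp xz\ge\min\{\gp xy,\gp yz\}-O(1)$, which we use without comment. Fix a visual metric on $\partial\hS$, comparable to $b^{-\gp\xi\eta}$ for some $b>1$. Linear $n$-connectedness is a quasisymmetry invariant, so neither this choice nor the choice of quasi-isometric model matters. For $A\subset W$, let $\partial A\subset\partial\hS$ be the closed set of limits of sequences in $A$.

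\section{Chains of walls and bounded geodesic image}\label{sec:chains}

\begin{defn}
Let $P$ be a parabolic subgroup. A \emph{$P$-chain} is a sequence $H_1,\dots,H_N$ of $N\geq 2$ distinct walls bounding nested half-spaces, such that $\Pc(r_{H_i},r_{H_j})=P$ for all $i\ne j$. It is \emph{small} if $P$ is.
\end{defn}

Here $P$ is necessarily infinite and irreducible, because $r_{H_1}r_{H_2}$ has infinite order. A subsequence of a $P$-chain with at least two terms is a $P$-chain.

\begin{lem}\label{ramsey}
For each $N$ there is $N'$ such that any $N'$ walls separating two given vertices include a $P$-chain of length $N$ for some $P$. If all the walls cut one small residue, then $P$ is small.
\end{lem}
\begin{proof}
Color a pair of walls ``crossing'' if they cross, and otherwise by the rank of the parabolic closure of their reflections. By Ramsey's theorem and (C2), we find $N$ walls $H_1,\dots,H_N$ bounding nested half-spaces for which all pairs have the same rank. A residue with stabilizer $P=\Pc(r_{H_1},r_{H_N})$ is cut by $H_1$ and $H_N$, hence by every $H_i$. Thus $\Pc(r_{H_i},r_{H_j})\le P$, and equality of ranks gives equality. The last assertion follows from (C1) and Lemma~\ref{small}(2).
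\end{proof}

Fix an integer $C\ge2$ larger than the number of values of $B$ on roots of crossing walls.

\begin{lem}\label{cross}
If a wall $H$ crosses all walls of a $P$-chain of length $C$, then $r_H\in P$ or $r_H\in P^\perp$. In particular, $H$ cuts $R_P$.
\end{lem}
\begin{proof}
We may assume that $P=W_T$ and $r_H\notin W_T$. Let $\beta$ be the positive root of $H$. The orbit $W_T\beta$ consists of positive roots. Translating by $W_T$, we may assume that $\beta$ has least depth in this orbit. Then $B(\beta,\alpha_t)\le0$ for all $t\in T$, by \cite[Lemma 4.6.2]{BB}. So $B(\beta,\cdot)$ is nonpositive on the positive roots of $W_T$ and nonnegative on the negative ones.

By the choice of $C$, two of the nested half-spaces of the chain have roots $\gamma_0,\gamma_1$ with $B(\beta,\gamma_0)=B(\beta,\gamma_1)=:a$. Put $q=B(\gamma_0,\gamma_1)\ge1$, and define $\gamma_k$ for $k\in\mathbb Z$ by
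\[
\gamma_{k+1}+\gamma_{k-1}=2q\gamma_k .
\]
Inductively $B(\gamma_k,\gamma_{k+1})=q$, and the reflection in $\gamma_k$ sends $\gamma_{k-1}$ to $-\gamma_{k+1}$. So the $\gamma_k$ are roots of $W_T$, and they are distinct since $q\geq1$. The reflection in $\gamma_0$ sends $\gamma_k$ to $-\gamma_{-k}$, and it changes the sign of only finitely many roots. Hence both positive and negative roots occur among the $\gamma_k$.

On the other hand, $B(\beta,\gamma_k)=au_k$, where $u_0=u_1=1$ and $u_{k+1}+u_{k-1}=2qu_k$. Since $q\ge1$, all $u_k\ge1$. Therefore $a=0$. It follows that $\gamma_0$ and $\gamma_1$ are supported on $T'=\{t\in T:B(\beta,\alpha_t)=0\}$, so their reflections lie in $W_{T'}$. By the definition of a $P$-chain, $T'=T$. Thus $r_H$ centralizes $W_T$, and $r_H\in W_{T^\perp}$ by (C3).
\end{proof}

\begin{lem}[Bounded geodesic image]\label{bgi}
Suppose that all walls of a $P$-chain of length $N\ge C$ separate $x$ from $y$.
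\begin{enumerate}
\item No wall separates $\{x,y\}$ from $R_P$.
\item If $N>2C$, every geodesic from $x$ to $y$ has a subpath of length $N-2C$ in $R_P$.
\end{enumerate}
\end{lem}
\begin{proof}
Each wall of the chain cuts both $\{x,y\}$ and $R_P$. A wall separating these two sets would cross the whole chain, and so would cut $R_P$ by Lemma~\ref{cross}. This proves (1).

Let $z$ be a vertex of the geodesic after the first $C$ walls of the chain and before the last $C$. If $z\notin R_P$, some wall separates $z$ from $R_P$. This wall has $x$ or $y$ on the same side as $z$, contradicting (1).
\end{proof}

The last fact about walls that we need is the Grid Lemma of Caprace--Przytycki, specialized to $P$-chains.

\begin{lem}[{\cite[Lemma 2.8]{CM}}]\label{grid}
There is $C'\geq C$ with the following property. If each wall of a $P$-chain of length $C'$ crosses each wall of a $Q$-chain of length $C'$, then either $P=Q$ is affine of rank at least $3$, or $P$ and $Q$ generate the direct product $P\times Q$. In either case $P$ and $Q$ are small.
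\end{lem}

\section{Relation between $\Sigma$ and $\hS$}\label{sec:relation}

\subsection{Geodesics}
The next two statements extend results of \cite[\S5]{Mu} on taut geodesics and convex hulls, and the sets $\mathcal A,\mathcal B$ below are taken from there.

\begin{lem}\label{taut}
Any $x,y\in W$ are joined by a geodesic which is a concatenation of $\hd(x,y)$ subpaths, each lying in a small residue.
\end{lem}
\begin{proof}
Write $x^{-1}y$ as a product of $\hd(x,y)$ words with small supports. By the deletion condition, we can delete letters until the product is reduced.
\end{proof}

\begin{prop}\label{aligned}
If $z\in[x,y]$, then $\hd(x,z)+\hd(z,y)\le\hd(x,y)+O(1)$.
\end{prop}
\begin{proof}
Let $z'$ be the vertex with $d(x,z')=d(x,z)$ on a geodesic given by Lemma~\ref{taut}. It lies within distance $1$ of an $\hS$-geodesic from $x$ to $y$, so it suffices to bound $\hd(z,z')$.

Let $\mathcal A$ be the set of walls separating $\{x,z'\}$ from $\{z,y\}$, and $\mathcal B$ the set separating $\{x,z\}$ from $\{z',y\}$. Together these are all the walls between $z$ and $z'$, and $|\mathcal A|=|\mathcal B|$. Every wall of $\mathcal A$ crosses every wall of $\mathcal B$. By Lemma~\ref{ramsey}, either $d(z,z')=O(1)$, or $\mathcal A$ contains a $P$-chain and $\mathcal B$ contains a $Q$-chain, both of length $C'$. Assume the latter. By Lemmas~\ref{grid} and~\ref{small}, $R_P$ and $R_Q$ are small residues. By Lemma~\ref{cross}, the walls of $\mathcal B$ cut $R_P$ and those of $\mathcal A$ cut $R_Q$.

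A wall separating $z$ from $R_P$ separates $z$ from $z'$, by Lemma~\ref{bgi}(1). It is not in $\mathcal B$, so it cuts $R_Q$. Let $E$ be the set of labels on a geodesic from $z$ to its gate in $R_P$. The reflections in the walls crossed by this geodesic generate $zW_Ez^{-1}$, and they lie in the stabilizer of $R_Q$. So $E$ is small by Lemma~\ref{small}(2), and $\hd(z,R_P)\le1$. The same holds for $z'$, and $\hd(z,z')\le3$.
\end{proof}

The proposition gives $\gp zx\ge\gp xy-O(1)$ for $z\in[x,y]$. We use it in two forms:
\begin{align}
\gp z\xi&\ge\min\{\gp x\xi,\gp y\xi\}-O(1) &&\text{for } z\in[x,y],\ \xi\in W\cup\partial\hS,\label{e:int}\\
\gp u\xi&\ge\|u\|-O(1) &&\text{for } \xi\in W_{\ge u}\cup\partial W_{\ge u}.\label{e:cone}
\end{align}

\subsection{A convex exhaustion of the Morse boundary}
Write $H<H'$ if $H'^+\subsetneq H^+$. Put $N_0=2C+2$. For $N\ge N_0$, call a wall \emph{$N$-deep} if it is the last term of a small chain $H_1<\dots<H_N$. \emph{Deep} means $N_0$-deep, so $N$-deep walls are deep. For a set $\cH$ of deep walls, let
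\[
G(\cH)=W\setminus\bigcup_{H\in\cH}H^+ .
\]
This is a convex set containing $1$. Let $G_N=G(\cH)$, where $\cH$ is the set of all $N$-deep walls. Thus $v\in G_N$ if and only if no small chain of length $N$ separates $1$ from $v$. The sets $G_N$ increase, and their union is $W$.

\begin{lem}\label{exhaust}
There is a constant $K_N$ such that $d\le K_N\hd$ on $G_N$. The set $\partial G_N$ is compact and doubling, and $\partial_MW=\varinjlim\partial G_N$ as topological spaces.
\end{lem}
\begin{proof}
Each wall between $x,y\in G_N$ separates $1$ from one of them. Hence no small chain of length $2N$ separates $x$ from $y$. By Lemma~\ref{ramsey}, a geodesic in $G_N$ lying in a small residue has length at most some $K_N$. Lemma~\ref{taut} and convexity give $d\le K_N\hd$.

So $G_N$ spans a graph of bounded valence which is quasi-isometrically embedded in $\hS$, and therefore hyperbolic. Its Gromov boundary is compact and doubling \cite[Theorem 9.2]{BS}, and is quasisymmetric to $\partial G_N$.

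Each point of $\partial G_N$ is the endpoint of a geodesic ray from $1$ in $G_N$, and these rays are uniformly Morse by Theorem~\ref{cct}. Conversely, by Lemma~\ref{bgi}(2) and Theorem~\ref{cct}, the rays from $1$ with a given Morse gauge all lie in one $G_N$. The strata of $\partial_MW$ are compact, so they embed in $\partial\hS$. Their images and the sets $\partial G_N$ are mutually cofinal, so they have the same direct limit.
\end{proof}

\section{Ascending links}\label{sec:links}

An \emph{ascending cell} at $v$ is a cell $c$ of $\Sigma$ with $m(c)=v$. The proof of the next proposition is modeled on the time ordering of subsurfaces that comes from Behrstock's inequality \cite{Beh}.

\begin{prop}\label{one}
Let $v\in W$, and suppose that the set $\mathcal D$ of deep walls cutting some ascending cell at $v$ is nonempty. Then there is a small $P$-chain of length $C$ separating $1$ from $v$ such that every wall of $\mathcal D$ cuts $R_P$.
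\end{prop}
\begin{proof}
The set $\mathcal D$ is finite. For each $H\in\mathcal D$, choose a small $P_H$-chain $H_1<\dots<H_{2C+2}=H$. Two distinct walls cutting the same cell cross. So an ascending cell cut by $H$ lies in $H_i^+$ for $i\le2C+1$, and these walls $H_i$ separate $1$ from $v$.

Fix a geodesic from $1$ to $v$. Among the $H\in\mathcal D$ for which $P_H$ is maximal under inclusion, choose one for which the geodesic crosses $H_C$ as late as possible. Put $P=P_H$. Suppose that some $F\in\mathcal D$ does not cut $R_P$, that is, $r_F\notin P\times P^\perp$. Choose $H'\in\mathcal D$ such that $P'=P_{H'}$ is maximal and contains $P_F$. Let $R'$ be a residue with stabilizer $P'$. Then $F$ cuts $R'$.

\smallskip
\emph{Step 1: $R'\subset H_{C+1}^+$.}
By Lemma~\ref{cross}, $F$ fails to cross some $H_i$ with $C+2\le i\le 2C+1$. An ascending cell cut by $F$ lies in $H_i^+$, so $H_i^+$ meets both sides of $F$. Since $1\notin H_i^+\cup F^+$, we get $F^+\subset H_i^+$. Thus $R'$ meets $H_{C+2}^+$. If $R'$ were not contained in $H_{C+1}^+$, both $H_{C+1}$ and $H_{C+2}$ would cut it. Then $P\le P'$, so $P=P'$ by maximality. This is impossible, as $r_F\in P'$.

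\smallskip
\emph{Step 2: $P$ commutes with $P'$.}
Let $i\in\{C,C+1\}$ and $j\le C$. The wall $H'_j$ cuts $R'\subset H_i^+$. Hence either $H_i$ crosses $H_j'$ or $H_i<H'_j$. In the second case $H_C<H'_C$, so the geodesic crosses $H'_C$ later than $H_C$, contrary to our choice. So $H_C$ and $H_{C+1}$ both cross $H_1',\dots,H_C'$. Neither cuts $R'$, so their reflections lie in $P'^\perp$ by Lemma~\ref{cross}. Taking parabolic closures gives $P\le P'^\perp$.

\smallskip
Now $r_F\in P'$ centralizes $P$, so it lies in $P\times P^\perp$. This is a contradiction.
\end{proof}

\begin{prop}\label{link}
Let $\cH$ be any set of deep walls and let $v\in G=G(\cH)$. There are a small set $T$ and a nonempty family $\mathcal T$ of subsets of $T$ such that
\[
\Lk(v,G)=\bigcup_{T'\in\mathcal T}L_{S\setminus T'}.
\]
\end{prop}
\begin{proof}
A simplex $\sigma$ lies in $\Lk(v,G)$ if and only if $\sigma\cap D(v)=\emptyset$ and no wall of $\cH$ cuts $vW_\sigma$. If no deep wall cuts an ascending cell at $v$, the link is $L_{S\setminus D(v)}$ and we are done. Otherwise take $P$ from Proposition~\ref{one}. Write $R_P=pW_\Delta$, where $p$ is the gate of $v$. The set $\Delta$ is wide, and $x=p^{-1}v$ is shortest in $W_\Delta x$. Put
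\[
J=S\cap x^{-1}\Delta x,\qquad T=J\cup D(x).
\]
By (C4), $J\cap D(x)=\emptyset$, and the wall between $v$ and $vs$ cuts $R_P$ exactly when $s\in J$.

\smallskip
\emph{Step 1: $D(v)\setminus J=D(x)$.}
Let $s\notin J$, and let $H$ be the wall between $v$ and $vs$. It does not belong to the chain given by Proposition~\ref{one}, so that chain separates $1$ from both $v$ and $vs$. One of these two vertices is on the same side of $H$ as $1$. By Lemma~\ref{bgi}(1), $R_P$ is on that side too. Hence $H$ separates $v$ from $1$ if and only if it separates $v$ from $p$.

\smallskip
\emph{Step 2: $T$ is small.}
Suppose first that $J$ is spherical. Put $J'=xJx^{-1}\subset\Delta$ and $y=xw_J=w_{J'}x$. Both products are reduced. The first shows $J\subset D(y)$ and the second shows $D(x)\subset D(y)$. So $T$ is spherical.

Otherwise $J$ has a nonspherical component $J_0$. The element $x$ sends the simple roots of $J_0$ to simple roots, so $x\in W_{J_0^\perp}$ by (C3). Hence $J_0=xJ_0x^{-1}\subset\Delta$ is small and $D(x)\subset J_0^\perp$. So $T\subset J_0\cup J_0^\perp$ is small by Lemma~\ref{small}(1).

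\smallskip
\emph{Step 3: the link.}
Let $\sigma$ be a simplex disjoint from $D(v)$. By Step 1 it is disjoint from $D(x)$, so $\sigma\cap T=\sigma\cap J$. A wall of $\cH$ cutting $vW_\sigma$ also cuts $R_P$. By (C4), its reflection lies in
\[
v\,(W_\sigma\cap x^{-1}W_\Delta x)\,v^{-1}=vW_{\sigma\cap T}v^{-1},
\]
so it cuts $vW_{\sigma\cap T}$. Since $D(v)\subset T$, we conclude that a simplex $\sigma$ of $L$ lies in $\Lk(v,G)$ if and only if $\sigma\cap T$ is empty or lies in $\Lk(v,G)$. Take $\mathcal T$ to consist of the sets $T\setminus\tau$, where $\tau\subset T$ is empty or a simplex of $\Lk(v,G)$.
\end{proof}

Fix $\Lambda\subset S$. Call a set $G$ \emph{admissible} if $G\subset G_N$ for some $N$ and
\[
G=G(\cH)\cap W_{\ge w}\cap W_\Lambda
\]
for some set $\cH$ of deep walls and some $w\in G(\cH)\cap W_\Lambda$. Admissible sets are convex and nonempty.

\begin{cor}\label{connlink}
If $\Lambda$ is $n$-avoidant, $n\geq-1$, and $G$ is admissible, then $X(G_{>v})$ is $n$-connected for all $v\in G$.
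\end{cor}
\begin{proof}
We have $\Lk(v,G)=\Lk(v,G(\cH))\cap L_\Lambda=\bigcup_{T'\in\mathcal T}L_{\Lambda\setminus T'}$. Every intersection of members of this cover has the form $L_{\Lambda\setminus T''}$ with $T''\subset T$, and so is $n$-connected. By van Kampen's theorem and Mayer--Vietoris, applied inductively, the union is $n$-connected. Apply Lemma~\ref{nerve}.
\end{proof}

\section{Linear $n$-connectedness}\label{sec:linear}

\subsection{Radial maps}
For convex $G$, call a continuous map $\Phi\colon X(G)^{(n+1)}\to\partial G$ \emph{radial} if
\[
\gp{\Phi(x)}{m(x)}\ge\|m(x)\|-O(1)\qquad\text{for all }x.
\]
We first show that a radial map suffices for linear $n$-connectedness.

\begin{lem}\label{fill}
Let $G$ be convex, $Y$ a simplicial complex of dimension at most $n+1$, and $Y'$ a subcomplex containing all vertices. Let $g\colon Y'\to X(G)^{(n+1)}$ be continuous. For a simplex $\sigma$ of $Y$, let $V_\sigma$ be the vertex set of the smallest subcomplex containing $g(\sigma\cap Y')$. Then $g$ extends to a map $Y\to X(G)^{(n+1)}$ such that
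\[
\gp{m(g(y))}\xi\ge\min_{u\in V_\sigma}\gp u\xi-O(1)\qquad\text{for all }y\in\sigma,\ \xi\in\partial\hS.
\]
\end{lem}
\begin{proof}
For $V\subset G$, put $I(V)=\bigcup_{a,b\in V}[a,b]\subset G$. If $a\in V$, the set $\bigcup_{b\in V}[a,b]$ lies between $V$ and $I(V)$, and spans a contractible complex by Lemma~\ref{star}. We can therefore extend $g$ skeleton by skeleton so that each $j$-simplex $\sigma$ is sent into the $(n+1)$-skeleton of $X(I^j(V_\sigma))$. Now apply \eqref{e:int} at most $n+1$ times.
\end{proof}

\begin{prop}\label{radial}
If a nonempty convex set $G$ has a radial map, then $\partial G$ is linearly $n$-connected.
\end{prop}
\begin{proof}
Let $f\colon\bS^k\to\partial G$ be continuous and nonconstant, with $k\le n$. Fix $z_0\in\bS^k$ and put $\rho=\inf_z\gp{f(z)}{f(z_0)}$. Then $b^{-\rho}$ is comparable to $\diam f(\bS^k)$.

Choose a locally finite triangulation of the open ball in which the diameters of simplices tend to $0$ near $\bS^k$. For each vertex $y$, choose a nearest point $z_y\in\bS^k$ and an element $g(y)\in G$ with
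\[
\gp{g(y)}{f(z_y)}\ge\rho+|y-z_y|^{-1}.
\]
Extend $g$ over the open ball by Lemma~\ref{fill}. Let $\bar f$ be $\Phi\circ g$ on the open ball and $f$ on the sphere.

Since $\gp{m(x)}\xi\le\|m(x)\|$, radiality gives $\gp{\Phi(x)}\xi\ge\gp{m(x)}\xi-O(1)$ for all $x$ and $\xi$. Hence, for $y$ in a simplex $\sigma$,
\[
\gp{\bar f(y)}\xi\ge\min\{\gp{g(y')}\xi: y'\text{ a vertex of }\sigma\}-O(1).
\]
Let $y\to z\in\bS^k$ and take $\xi=f(z)$. Then $y'\to z$ and $z_{y'}\to z$, so the right side tends to infinity. Thus $\bar f$ is continuous. Taking $\xi=f(z_0)$ gives $\gp{\bar f(y)}{f(z_0)}\ge\rho-O(1)$. So the image of $\bar f$ has diameter at most a uniform multiple of $b^{-\rho}$.
\end{proof}

\subsection{Admissible sets}

\begin{prop}\label{push}
Let $\Lambda$ be $n$-avoidant, $n\ge-1$, and let $G$ be admissible. There are continuous maps $\phi\colon X(G)^{(n+1)}\to X(G)^{(n+1)}$ and $\Phi\colon X(G)^{(n+1)}\to\partial G$ with the following properties, where $m_j(x)=m(\phi^j(x))$.
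\begin{enumerate}
\item $\phi(c)\subset X(G_{>m(c)})$ for every cell $c$.
\item $\|m_j(x)\|\to\infty$ uniformly in $x$, and $\gp{\Phi(x)}{m_j(x)}\ge\|m_j(x)\|-O(1)$ for all $j\ge0$.
\end{enumerate}
In particular $\Phi$ is radial, and $\partial G$ is linearly $n$-connected.
\end{prop}
\begin{proof}
If $c'$ is a face of $c$, then $m(c')\ge m(c)$. So $c\mapsto X(G_{>m(c)})$ preserves inclusions. Its values are $n$-connected by Corollary~\ref{connlink}, and the carrier lemma gives a cellular map $\phi$ satisfying (1).

It follows that $m_0(x)<m_1(x)<\cdots$. Choose $N$ with $G\subset G_N$. By Lemma~\ref{exhaust}, $\|m_j(x)\|\ge j/K_N$. By \eqref{e:cone}, the sequence $m_j(x)$ converges to a point $\Phi(x)\in\partial G$, and (2) holds.

To check continuity, fix $x$ and $j$. For $y$ close to $x$, the smallest cell containing $\phi^j(y)$ contains $\phi^j(x)$. Then $\hd(m_j(x),m_j(y))\le1$, so $\gp{\Phi(x)}{\Phi(y)}\ge j/K_N-O(1)$.
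\end{proof}

\subsection{The whole boundary}

\begin{prop}\label{sufficient}
Let $S$ be $n$-avoidant, $n\geq 0$. Then $\partial\hS$ and all the sets $\partial G_N$ are linearly $n$-connected, and $\partial_MW$ is $n$-connected and locally path connected.
\end{prop}
\begin{proof}
Take $\Lambda=S$. Each $G_N$ is admissible, so $\partial G_N$ is linearly $n$-connected. A compact subset of $\partial_MW=\varinjlim\partial G_N$ lies in one $\partial G_N$, so $\partial_MW$ is $n$-connected. It is locally path connected because it is a quotient of the disjoint union of the locally path connected spaces $\partial G_N$.

For a cell $c$ of $\Sigma$, let $\cH_c$ be the set of deep walls $H$ such that $H^+$ contains no vertex of $c$. Put
\[
G_c=G(\cH_c)\cap W_{\ge m(c)}.
\]
Only finitely many deep walls lie outside $\cH_c$, say $q$ of them. A small chain $H_1<\dots<H_{N_0+q}$ contains at least $q+1$ deep walls, so $G_c\subset G_{N_0+q}$. Thus $G_c$ is admissible, and $\partial G_c$ is $n$-connected by Proposition~\ref{push}.

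If $c'$ is a face of $c$, then $\cH_{c'}\supset\cH_c$ and $m(c')\geq m(c)$, so $G_{c'}\subset G_c$. The carrier lemma gives a continuous map $\Phi\colon\Sigma^{(n+1)}\to\partial\hS$ with $\Phi(c)\subset\partial G_c$. It is radial by \eqref{e:cone}. Apply Proposition~\ref{radial} with $G=W$.
\end{proof}

\section{Obstructions to connectedness}\label{sec:obstruction}

Note that $S$ is $(-1)$-avoidant if and only if it is not small. If $S$ is small, then $\hS$ is bounded and both boundaries are empty.

Fix a small $T$ and put $U=W\setminus W_T$. This set is closed upwards in the weak order, and it contains every $v$ with $\|v\|>1$. For $v\in U$, let $v^*$ be the shortest element of $W_Tv$, and let
\[
\mu(v)=\{s\in S:\ell(sv^*)<\ell(v^*)\}.
\]
This is a simplex of $L_{S\setminus T}$. If $vs>v$, then by (C4) either $(vs)^*=v^*$ or $(vs)^*=v^*s>v^*$. Hence $u\le v$ implies $\mu(u)\subset\mu(v)$.

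The following lemma is proved for $\partial_MW$ in \cite{CL}, and for $\partial\hS$ in the right-angled case in \cite{Mu}.

\begin{lem}\label{disconnected}
If $S$ is not small and $L_{S\setminus T}$ is disconnected, then $\partial\hS$ and $\partial_MW$ are disconnected.
\end{lem}
\begin{proof}
Partition $S\setminus T$ into nonempty sets $A_1,A_2$ with no edge between them, and let $U_i=\{v\in U:\mu(v)\subset A_i\}$. Adjacent vertices of $U$ are comparable, so they lie in the same $U_i$. A geodesic from $x\in U_1$ to $y\in U_2$ therefore meets $W_T$, and $\gp xy=O(1)$ by Proposition~\ref{aligned}. So $\partial\hS$ is the disjoint union of the closed sets $\partial U_1$ and $\partial U_2$.

For $s\in A_i$, the set $G_{N_0}\cap W_{\ge s}\subset U_i$ is admissible. By Proposition~\ref{push} with $n=-1$, its boundary is nonempty. So both closed sets contain points of $\partial_MW$.
\end{proof}

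\begin{lem}\label{retract}
$L_{S\setminus T}$ is a homotopy retract of $X(U)$.
\end{lem}
\begin{proof}
By the carrier lemma, there is a map $\psi\colon X(U)\to L_{S\setminus T}$ sending each cell with greatest vertex $v$ into the closed simplex $\mu(v)$. For a simplex $\sigma$ of $L_{S\setminus T}$, the complex $X(W_\sigma\setminus\{1\})\subset X(U)$ is contractible, by Lemma~\ref{star} with $a=w_\sigma$. So there is a map $\theta\colon L_{S\setminus T}\to X(U)$ sending each $\sigma$ into this complex. As $\mu(v)\subset\sigma$ for $v\in W_\sigma\setminus\{1\}$, the composite $\psi\theta$ sends each simplex into itself. It is therefore homotopic to the identity.
\end{proof}

\begin{prop}\label{necessary}
If $\partial\hS$ or $\partial_MW$ is $n$-connected, then $S$ is $n$-avoidant.
\end{prop}
\begin{proof}
We induct on $n$, the case $n=-1$ having been noted above. So assume that $n\geq0$ and $S$ is $(n-1)$-avoidant. By Lemma~\ref{retract}, it suffices to show that for each small $T$, every map $e\colon\bS^n\to X(U)^{(n)}$ is null-homotopic in $X(U)$.

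Choose $N$ such that the image of $e$ lies in $X(G_N)$. Proposition~\ref{push}, applied with $n-1$, gives maps $\phi$ and $\Phi$ on $X(G_N)^{(n)}$. The map $\phi$ preserves $X(G_N\cap U)^{(n)}$. On this complex, both $\phi$ and the identity send each cell $c$ into the contractible subcomplex $X(W_{\ge m(c)})$ of $X(U)$. Hence $e$ is homotopic to $\phi^je$ in $X(U)$ for every $j$.

Under either hypothesis, $f=\Phi e\colon\bS^n\to\partial G_N$ extends to a map $\bar f\colon\bD^{n+1}\to\partial\hS$. Let $\rho$ be large. Choose $j$ such that $\gp{m(\phi^je(z))}{f(z)}\ge\rho$ for all $z\in\bS^n$. Triangulate $\bD^{n+1}$ so finely that $\gp{\bar f(y)}{\bar f(y')}\ge\rho$ whenever $y$ and $y'$ lie in a common simplex. Let $g=\phi^je$ on $\bS^n$. For each interior vertex $y$, choose $g(y)\in W$ with $\gp{g(y)}{\bar f(y)}\ge\rho$.

Extend $g$ over the ball by Lemma~\ref{fill}, with $G=W$. Taking $\xi=\bar f(y)$ in that lemma, we obtain
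\[
\|m(g(y))\|\ge\gp{m(g(y))}{\bar f(y)}\ge\rho-O(1)\qquad\text{for all }y\in\bD^{n+1}.
\]
For large $\rho$ this gives $m(g(y))\in U$, hence $g(y)\in X(U)$. So $g$ is a null-homotopy of $\phi^je$ in $X(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{sufficient} and Lemma~\ref{exhaust} show that (1) implies (3), (4) and the final assertion. Clearly (3) implies (2). By Proposition~\ref{necessary}, each of (2) and (4) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
The equivalence of (1), (3) and (4) follows from Proposition~\ref{sufficient} and Lemma~\ref{disconnected}.

The group $W$ is one-ended if and only if it is infinite and $L_{S\setminus T}$ is connected for all spherical $T$ \cite[Corollary 16]{MT}. Assume (1). Then $W$ is one-ended and not wide, and taking $T=\Delta\setminus\{s,t\}$ shows that it is wide-avoidant. Conversely, assume (2). Then $S$ is not small and no spherical set separates $\Gamma$. If $T$ lies in a wide set $\Delta$ and $s,t\notin T$, a path missing $\Delta\setminus\{s,t\}$ misses $T$. So (1) holds.

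It remains to find the quasiarcs. Two points of $\partial_MW$ lie in some $\partial G_N$, which is compact, doubling and linearly connected. In a complete, doubling, linearly connected metric space, any two distinct points are joined by a quasiarc \cite{Mac}, that is, a quasisymmetric image of $[0,1]$ \cite{TV}.
\end{proof}

\section{Hyperbolic planes and quasi-trees}\label{sec:planes}

\begin{proof}[Proof of Theorem~\ref{dichotomy}(1)]
By Proposition~\ref{push}, the set $G_{N_0}\cap W_\Lambda$ contains a geodesic ray. No small chain of length $2N_0$ separates two vertices of this ray. Translate its $j$th vertex to $1$ and pass to a limit. We obtain a bi-infinite geodesic in $G=G_{2N_0}\cap W_\Lambda$, so $\partial G$ has at least two points. It is linearly connected by Proposition~\ref{push}, and compact and doubling by Lemma~\ref{exhaust}. Hence it contains a quasiarc \cite{Mac,TV}.

We conclude as in \cite{BK}. The set $G$ spans a proper hyperbolic graph with boundary $\partial G$. A quasisymmetric embedding of an interval into its boundary extends to a quasi-isometric embedding of a hyperbolic half-plane into $G$ \cite[Theorems 7.4 and 8.2]{BS}. On $G$ the metrics $d$ and $\hd$ are comparable. So balls of every radius in $\mathbb H^2$ admit maps to $W$ which are quasi-isometric embeddings for both metrics, with uniform constants. Translate so that the centers map to $1$. Since $d$-balls are finite, a subsequence of these maps is eventually constant at each point of a net in $\mathbb H^2$. The limit is a quasi-isometric embedding for both metrics. Its image is stable by Theorem~\ref{cct}, so its boundary circle embeds in $\partial_MW$.
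\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}(2)]
We prove the following by induction on $|\Lambda|$: if $x,y\in W_\Lambda$ and $z\in[x,y]$, then every path $\alpha$ from $x$ to $y$ in the Cayley graph of $W_\Lambda$ passes within $\hd$-distance $|\Lambda|$ of $z$.

This is clear if $\Lambda$ is small. Otherwise, since $\Lambda$ is not $0$-avoidant, some small $T\subset\Lambda$ separates $L_\Lambda$. Then $W_\Lambda=W_{\Lambda_1}*_{W_T}W_{\Lambda_2}$ with $\Lambda_1,\Lambda_2\subsetneq\Lambda$. In the Bass--Serre tree, take a segment from a vertex coset containing $x$ to one containing $y$. The path $\alpha$ meets every vertex coset on this segment. The union of these cosets is convex, because cosets of $W_T$ are. So one of them, say $V$, contains $z$.

Each component of the complement of $V$ in the Cayley graph of $W_\Lambda$ has all its neighbors in $V$ in a single coset of $W_T$. Let a geodesic from $x$ to $y$ through $z$ enter $V$ at $x'$ and leave it at $y'$. The first vertex of $\alpha$ in $V$ lies in $x'W_T$, and the last lies in $y'W_T$. Replace the initial and terminal parts of $\alpha$ outside $V$, and each excursion from $V$, by paths in the corresponding cosets of $W_T$. This gives a path in $V$ from $x'$ to $y'$ within $\hd$-distance $1$ of $\alpha$. Apply the inductive hypothesis to it.

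Now take $\Lambda=S$. Every path in $\hS$ is uniformly close to a path in the Cayley graph with the same endpoints. By Lemma~\ref{taut}, some $z\in[x,y]$ is within distance $1$ of an $\hS$-midpoint of $x$ and $y$. So every path in $\hS$ from $x$ to $y$ passes uniformly close to this midpoint. By Manning's bottleneck criterion \cite[Theorem 4.6]{Man}, $\hS$ is quasi-isometric to a tree. Thus $\partial\hS$ is totally disconnected, and so is $\partial_MW$, which injects continuously into it.
\end{proof}

\section{Application to group splittings}\label{sec:split}

\begin{proof}[Proof of Corollary~\ref{split}]
Here $S$ is not small. By Theorem~\ref{zero}, each of $\partial\hS$ and $\partial_MW$ is disconnected exactly when some small $T$ separates $\Gamma$. In that case $W$ splits over $W_T$.

Conversely, suppose that $W$ splits over a subgroup $A$ of a finite or wide parabolic subgroup. By the visual decomposition theorem \cite[Theorem 1 and Corollary 5]{MT}, used as in \cite[\S10]{Mu}, there is a set $T$ separating $\Gamma$ such that $W_T$ is conjugate into $A$. By Lemma~\ref{small}(2), $T$ is small. Quasi-isometry invariance follows from that of $\partial_MW$.
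\end{proof}

Mu conjectures that a one-ended hierarchically hyperbolic group with unbounded maximized hyperbolic space splits over a subgroup of an unbounded product subgroup if and only if the boundary of that space is disconnected. The next example shows that one must at least allow passage to a finite-index subgroup.

\begin{exa}\label{FA}
Let $W$ be the right-angled Coxeter group with generators $a_i,b_i$, $i\in\mathbb Z/5$, whose commutation relations say that $D_i=\langle a_i,b_i\rangle\cong D_\infty$ commutes with $D_{i+1}$. It is one-ended and not wide. The link of $a_1$ is wide and separates $\Gamma$, so $\partial\hS$ is nonempty and disconnected. Let $W'=W\rtimes\mathbb Z/5$, where $\mathbb Z/5$ rotates the indices. The rotation preserves the maximized structure of $W$. So $W'$ is a one-ended hierarchically hyperbolic group whose maximized hyperbolic space is quasi-isometric to $\hS$.

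Nevertheless $W'$ has no nontrivial splitting. Let it act on a tree without inversions. If $a_0b_0$ were hyperbolic, the involutions $a_1$ and $b_1$, which commute with it, would fix its axis pointwise. Then its conjugate $a_1b_1$ would be elliptic, which is absurd. So all $a_ib_i$ are elliptic, and each $D_i$ has a nonempty fixed subtree $F_i$. Since $D_i$ and $D_{i+1}$ commute, $F_i\cap F_{i+1}\neq\emptyset$. The intersection graph of a family of subtrees has no induced $5$-cycle. So $F_i\cap F_{i+2}\ne\emptyset$ for some $i$, and by rotation for all $i$. By the Helly property $W$ fixes a point. As $W$ has finite index in $W'$, so does $W'$.
\end{exa}

\end{document}
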